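\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\IS}{\mathrm{I}\Sigma_1}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\At}{\mathrm{At}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
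\newtheorem{corollary}[theorem]{Corollary}

\title{Axiomatizable Rigid Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A theory is rigid if each of its self-interpretations is definably isomorphic to the identity. It is known that no consistent r.e.\ theory which is sequential and has full induction is rigid. We show that neither hypothesis can be dropped, so that G\"odelian incompleteness is no obstacle to rigidity. Our main result is that every consistent r.e.\ theory is interpretable in a consistent r.e.\ sequential theory all of whose extensions in the same language are rigid. Among these extensions, interpretability coincides with provability. We also show that a consistent r.e.\ extension of $\PA$ or $\ZFC$ can be made rigid by a conservative r.e.\ extension with new sorts if and only if it proves a false $\Sigma_1$-sentence. Both constructions work for all parameter-free interpretations, including those which modify identity.
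\end{abstract}

\section{Introduction}

A self-interpretation of a theory assigns new meanings to its primitive terms in such a way that all theorems remain theorems. \citet{EZ} call a theory \emph{rigid} if every self-interpretation is definably isomorphic to the identity. They propose this as a precise version of the thesis that the axioms of a theory can fix its meaning.

The thesis is of most interest for theories that are effectively axiomatized and contain arithmetic. None of the rigid theories in their study is of this kind. Some are decidable, like Presburger Arithmetic \citep{PZ} and the theories of real closed and of algebraically closed fields. Those that contain arithmetic, like True Arithmetic, are not recursively enumerable (r.e.). On the other side, Robinson Arithmetic, $\PA$ and $\ZF$ are not rigid. By an argument which Engler and Zayton credit to Enayat, neither is any consistent r.e.\ sequential theory with full induction. \citet[Theorem~5.9]{Visser2026} obtains non-trivial self-interpretations for the consistent r.e.\ sequential theories that he calls arithmetically grounded. All this suggests an incompleteness theorem for rigidity, according to which no consistent r.e.\ theory containing arithmetic is rigid.

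We show that there is no such theorem, even for sequential theories. By Theorem~\ref{seq}, \emph{every consistent r.e.\ theory is interpretable in a consistent r.e.\ sequential theory $U$ that is rigid}. In fact, no model of $U$ interprets a model of $U$ other than itself. Thus $U$ is essentially undecidable, but it interprets $U+\varphi$ only if it proves $\varphi$.

One can instead keep full induction and give up the coding of sequences over the whole universe. Here we obtain an exact criterion. By Theorem~\ref{ind}, \emph{a consistent r.e.\ sequential theory with full induction has a conservative r.e.\ rigid extension by new sorts if and only if it proves a false $\Sigma_1$-sentence}. For extensions of $\PA$ and $\ZFC$, the axiom schemata continue to hold in the larger language.

Both proofs rest on one idea. We attach to a structure a system of points that are moved by automorphisms, and over each point we place a fibre that cannot be built from the structure itself. An interpreted model needs fibres too, so it has to use the given ones. It then inherits their symmetries, and these determine it. In Section~3 the fibres cannot be built because they disagree with the structure about a $\Sigma_1$-sentence. In Section~4 they conceal short cuts of the numbers behind many quantifiers. This only works against interpretations of bounded complexity, so the construction has to be iterated.

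Several ingredients are classical. The symmetric points, and the use of different primes to keep symmetries apart, come from permutation models for finite choice principles \citep[Chapter~7]{Jech}. Concealing a relation behind quantifiers goes back to \citet{Marker}. Theories with an inconsistency proof in every definable cut were introduced by \citet{Krajicek}. Models of fragments of arithmetic that are bi-interpretable with one of their cuts are used by \citet{EL}.

\section{Hereditary Rigidity}

Languages are finite and relational. A \emph{translation} $f$ has no parameters, may have any dimension, and may translate identity by an equivalence relation. We write $f(\fM)$ for the structure that it defines in $\fM$. Definitions and interpretations are parameter-free unless we say otherwise. The carrier of $\fM$ is $M$, and so on.

A theory is \emph{sequential} if it defines a membership relation on its whole domain that satisfies the axioms of empty set and adjunction. It is \emph{inductive} if it defines a model of $\PA$ on a subset of its domain, called its \emph{numbers}, and proves induction for all formulae of its language. Suppose a model of an inductive sequential theory interprets, with parameters, a model of the theory $\PA^-$ of non-negative parts of discretely ordered rings. Then the numeral map embeds its numbers onto an initial segment of that model, so $\Sigma_1$-sentences pass to the interpreted model.

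\begin{definition}[Hereditary Rigidity]
A theory $U$ is \emph{hereditarily rigid} if, whenever $\fM\vDash U$ and $f(\fM)\vDash U$, there is an isomorphism $\fM\to f(\fM)$ that is definable in $\fM$.
\end{definition}

\begin{lemma}[Interpretability and Provability]\label{hered}
Let $V$ and $V'$ extend a hereditarily rigid theory in its own language. Then $V$ is rigid, and $V$ interprets $V'$ if and only if $V\vdash V'$.
\end{lemma}
\begin{proof}
Let $f$ interpret $V'$ in $V$. In each $\fM\vDash V$ some formula defines an isomorphism $\fM\to f(\fM)$. Hence $V\vdash V'$. By compactness finitely many formulae suffice for all $\fM$, and a definition by cases combines them into one. Taking $V'=V$ gives rigidity.
\end{proof}

The basic restriction on r.e.\ rigid theories comes from the theorem of \citet{Feferman} on the interpretability of inconsistency.

\begin{fact}[Unsoundness]\label{unsound}
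Let $U$ be an r.e.\ theory that defines a model of $\PA$ on a subset of its domain. If $U$ is rigid, even just for identity-preserving interpretations, then $U\vdash\neg\Con(U)$.
\end{fact}
\begin{proof}
By the formalized second incompleteness theorem and the arithmetized completeness theorem, $\PA+\Con(U)$ has a one-dimensional identity-preserving interpretation of $U+\neg\Con(U)$. Let $f$ be this interpretation if $\Con(U)$ holds, and the identity otherwise. Then $f$ interprets $U+\neg\Con(U)$ in $U$, and by rigidity it is definably isomorphic to the identity.
\end{proof}

\section{Inductive Theories}

In an extension of $T$ \emph{by new sorts}, the axioms of $T$ are relativized to one sort, the \emph{old sort}.

\begin{theorem}[Conservative Rigid Extensions]\label{ind}
For a consistent r.e.\ inductive sequential theory $T$, the following are equivalent.
\begin{enumerate}
\item[(1)] $T$ proves a false $\Sigma_1$-sentence.
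\item[(2)] $T$ has a conservative r.e.\ extension by new sorts that is rigid.
\item[(3)] $T$ has a conservative r.e.\ extension $T^\dagger$ by new sorts that is inductive and hereditarily rigid.
\end{enumerate}
If these hold and no model of $T$ has an automorphism of order two, then $T^\dagger$ can be chosen so that every model of $T$ is the old sort of a model of $T^\dagger$, and no new relations on the old sort become definable, even with parameters.
\end{theorem}

The last hypothesis holds if $T$ defines a linear order of its domain. It also holds for extensions of $\ZFC$, where an automorphism that fixes the ordinals fixes every set.

Clearly (3) implies (2), and (2) implies (1) by Fact~\ref{unsound}. For the rest of this section, let $T$ prove the false $\Sigma_1$-sentence $\sigma$.

We may assume that models of $T$ have no automorphism of order two. Otherwise, add a linear order of the domain, together with induction for the larger language. To see that this is conservative, force over a countable model of $T$ with its coded finite linear orders. The forcing relation for each formula is definable. If a condition forces $\exists n\,\varphi(n)$, take the least $n$ for which some extension forces $\varphi(n)$; that extension forces $n$ to be the least witness. So generic expansions satisfy induction.

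\subsection{Rulers}

For $p$ in a model of $\IS$, regard $[0,p]$ as a structure with the order and the graphs of addition and multiplication. The MRDP theorem is provable in $\IS$, and the graph of exponentiation is uniformly definable in these structures; see \citet{HP}. In particular, to each $\Sigma_1$-sentence $\rho$ we can effectively assign an existential sentence $\rho^\circ$ with $\IS\vdash\rho\leftrightarrow\exists p\,([0,p]\vDash\rho^\circ)$. By the diagonal lemma, choose a $\Sigma_1$-sentence $\rho$ that is provably equivalent to ``$\IS\vdash\neg\vartheta$'', where
\[
\vartheta\;:=\;\exists p\,\bigl([0,p]\vDash\rho^\circ\wedge\neg\sigma^\circ\bigr).
\]
If $\IS$ refuted $\vartheta$, then $\rho$ would be true, and so would $\vartheta$, as $\sigma$ is false. Hence $\IS+\vartheta$ is consistent. On the other hand, $\vartheta$ implies that $\IS$ proves both $\vartheta$ and $\neg\vartheta$. Hence $\PA\vdash\neg\vartheta$.

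A \emph{ruler} is a structure $[0,p]$, where $p$ is least with $[0,p]\vDash\rho^\circ$ in some model of $\IS+\vartheta$. Rulers are infinite and satisfy $\neg\sigma^\circ$. Their common theory $R$ is r.e. Every completion of $R$ separates a pair of recursively inseparable r.e.\ sets, by comparison of witnesses. So $R$ has no decidable completion, and therefore has infinitely many completions.

\begin{lemma}[Interpretations of Rulers]\label{ruler}
In this lemma, parameters are allowed throughout.
\begin{enumerate}
\item[(i)] No model of $T$ interprets a model of $R$.
\item[(ii)] A model of $R$ interpreted in a ruler is isomorphic to that ruler by a unique definable isomorphism.
\item[(iii)] Let a model of $R$ be interpreted in a finite disjoint union of structures. Then for some summand, all its elements have representatives whose coordinates outside that summand lie in a fixed finite set. In particular, it is definably isomorphic to a structure interpreted in that summand.
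\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider the numeral map into the interpreted model. If it reaches the last element, then $\vartheta$ holds in the numbers of $T$, contrary to $\PA\vdash\neg\vartheta$. Otherwise it embeds all the numbers, and the interpreted model satisfies $\sigma^\circ$.

For the other parts we use hashing, as in \citet{PW}. Work in a model of $\IS$. Let $P$ be non-standard, and take a coded list of $m\le2\log\log P$ distinct numbers in $[0,P]$. The product of their positive differences is at most $P^{m^2}$, while $\operatorname{lcm}(1,\dots,n)\ge2^{n-1}$. So they are distinct modulo some $n\le m^2\log P+2$. Since $n^m\le P$, any list of at most $m$ residues is the list of base-$n$ digits of an element of $[0,P]$.

(ii) Let $\fB\vDash R$ be interpreted in the ruler $[0,p]$, in dimension $k$. Choose least representatives, and identify $[0,p]^k$ with $[0,P]$, where $P=(p+1)^k-1$. The arithmetic of $[0,P]$ is definable in $[0,p]$. In the ambient model of $\IS$, $\fB$ is a finite structure satisfying the recursion equations for addition and multiplication. So there is a coded isomorphism $j:[0,p']\to\fB$. Since $R$ says that $\rho^\circ$ holds but fails in all proper initial segments, $p'=p$.

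Let $m=\lceil\log\log(p+1)\rceil$. The set $\{j(i):i<m\}$ is an initial segment of $\fB$, and so is definable. By hashing it, we can define $j$ on $[0,m)$. Binary digits are definable on both sides, so $j$ is definable on $[0,2^m)$, and then on $[0,p]$. Uniqueness follows by induction in the ruler.

(iii) It suffices to treat two summands. By \citet{FV}, every formula defines a union of boundedly many rectangles, each the product of definable sets from the two summands. A \emph{slice} is a set of elements of the interpreted model $\fB$ obtained by fixing the coordinates in one summand and varying the others.

Suppose all slices obtained by fixing the coordinates in the first summand are finite. As these coordinates vary, only finitely many domains and equivalence relations occur on the remaining coordinates. So finitely many values of the remaining coordinates suffice, as required. The same holds with the summands exchanged.

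Otherwise there are infinite slices $X$ and $Y$ of the two kinds. For any standard $m$, choose $m$-element sets $X_0\subseteq X$ and $Y_0\subseteq Y$ such that the $m^2$ sums $x+y$ are distinct, where $+$ is cyclic addition in $\fB$. By hashing, there is a single formula $\varphi(z,\bar w)$ whose instances cut out all subsets of each standard finite subset of a ruler. This property is part of $R$. So the instances of $\varphi(x+y,\bar w)$ cut out all $2^{m^2}$ subsets of $X_0\times Y_0$. But each of these subsets is a union of at most $l$ rectangles, with $l$ independent of $m$, so there are at most $2^{2lm}$ of them. For large $m$ this is a contradiction.
\end{proof}

\subsection{The Extension}

Let $n\ge2$ bound the arities in the language of $T$, and let $\fA\vDash T$. We attach three kinds of \emph{marked points} to $\fA$, and give each marked point one of finitely many \emph{colours}.
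\begin{itemize}
\item Over each $(a,j)\in A\times\{1,\dots,n\}$ there is a triple $\{(a,j)\}\times\{0,1,2\}$ of \emph{tokens}. They have colour $j$.
\item Each tuple of tokens lying over $(a_1,1),\dots,(a_n,n)$ is marked. Its colour is the atomic type of $(a_1,\dots,a_n)$, including equalities.
\item A \emph{selector} chooses one token from each triple, and chooses the token $0$ with finitely many exceptions, as coded in $\fA$. Selectors have a colour of their own.
\end{itemize}
Choose pairwise contradictory sentences $\gamma_c$, one for each colour, each consistent with $R$. Given rulers $\fB_c\vDash\gamma_c$, place over each marked point $x$ of colour $c$ the \emph{fibre} $\{x\}\times\fB_c$.

Let $\fM$ consist of $\fA$, the marked points and the fibres. Its language records where each token lies, the components of the tuples, the choices of the selectors, the point below each fibre, and the arithmetic within each fibre. It does not record the numbers $0,1,2$, or any identification of different fibres.

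Let $T^\dagger$ be the theory of all these structures. As $\fM$ is uniformly interpreted in the disjoint union of $\fA$ and the $\fB_c$, the theory $T^\dagger$ is r.e.\ and defines no new relations on the old sort. It is therefore inductive, and it is conservative by construction. By compactness, each of its models is elementarily equivalent to an $\omega$-saturated structure $\fM$ of the form just described.

\begin{proof}[Proof of Theorem~\ref{ind}]
It remains to take such an $\fM$, with $\fN=f(\fM)\vDash T^\dagger$, and to define an isomorphism.

Consider the fibre over a marked point $u$ of $\fN$. By Lemma~\ref{ruler}(i) and (iii), applied to the disjoint union of $\fA$ and the $\fB_c$, its elements have representatives that involve only finitely many elements of $\fA$. So it is interpreted with parameters in the disjoint union of finitely many fibres of $\fM$. By (iii) and (ii), it is isomorphic to one of them by a map definable in $\fM$ with parameters. There is no such bijection between different fibres of $\fM$, so both the fibre and the map are unique. Let $\varphi(u)$ be the point below this fibre. By saturation finitely many formulae suffice for all $u$, and by uniqueness their parameters can be quantified away. Thus $\varphi$ and the isomorphisms of fibres are definable. By the choice of the $\gamma_c$, the map $\varphi$ preserves colours.

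Let $G$ be the group generated by the permutations of single triples. It acts on $\fM$ by automorphisms, hence on $\fN$, and $\varphi$ is equivariant. Being generated by involutions, $G$ fixes the old sort of $\fN$ pointwise. So the triple of $\fN$ over $(b,j)$ is $G$-invariant, and $\varphi$ maps it bijectively onto the triple of $\fM$ over some $(e_j(b),j)$.

Let $u=(u_1,\dots,u_n)$ be a marked tuple of $\fN$ over $b_1,\dots,b_n$. The pointwise stabilizer of $\varphi(u_1),\dots,\varphi(u_n)$ in $G$ fixes $u$, and so fixes $\varphi(u)$. It fixes no further tokens, so $\varphi(u)=(\varphi(u_1),\dots,\varphi(u_n))$. Hence $(b_1,\dots,b_n)$ and $(e_1(b_1),\dots,e_n(b_n))$ have the same atomic type. It follows that all $e_j$ are the same map $e$, and that $e$ is an embedding.

If $a$ were not in the range of $e$, a $3$-cycle over $(a,1)$ would fix all tokens of $\fN$, and so all its selectors. But it fixes no selector of $\fM$. Thus $e$ is onto, and $\varphi$ is bijective on tokens and on marked tuples.

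Finally, let a selector $y$ of $\fN$ choose the token $u$. The transposition of the two other tokens in the triple of $\varphi(u)$ fixes $y$, and so fixes $\varphi(y)$. Hence $\varphi(y)$ chooses $\varphi(u)$, and $\varphi$ is injective on selectors. The selectors in its range form a non-empty definable set that is closed under changing one choice. By induction on the number of changes, this set contains all selectors. Together, $e$, $\varphi$ and the isomorphisms of fibres form a definable isomorphism $\fN\to\fM$.
\end{proof}

\emph{Remark.} Assume that $\ZFC$ is consistent and let $T=\ZFC+\neg\Con(\ZFC)$. Then $T^\dagger$ proves Separation and Replacement on the old sort for all its formulae. The continuum hypothesis is independent of $T^\dagger$, but $T^\dagger$ interprets neither $T^\dagger+\mathrm{CH}$ nor $T^\dagger+\neg\mathrm{CH}$. There is no conflict with the non-rigidity theorem of \citet{EZ} for $\ZFC$ in extended languages, since there every object is a set.

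\section{Sequential Theories}

\begin{theorem}[Rigid Sequential Theories]\label{seq}
Every consistent r.e.\ theory is interpretable in a consistent r.e.\ sequential theory that is hereditarily rigid.
\end{theorem}

The theory will say that its model is the first member of a sequence $\fM_0,\fM_1,\dots$ of structures, each of which defines the next and can be rebuilt from it. The step from $\fM_{s+1}$ to $\fM_s$ deals with the $s$-th translation. It has two parts. Lemma~\ref{pin} forces the translation to preserve a certain definable part of $\fM_s$, its core. Lemma~\ref{stretch} produces a suitable core from which $\fM_{s+1}$ can be recovered.

The argument of Section~3 needed the symmetries to act trivially on the old sort. We cannot secure this by a linear order of the core, because the core must leave room for the symmetries of later steps. We therefore use a different prime at each step.

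\subsection{Finite Sets and Orientations}

Let $\cL=\{\in,\At,D\}$, with $\At$ and $D$ unary. The theory $\FS$ of hereditarily finite sets over atoms says that atoms have no members, that sets are extensional, and that $\emptyset$ and $x\cup\{y\}$ exist. It also has an induction scheme: an $\cL$-formula holds of everything if it holds of $\emptyset$ and of all atoms, and passes from a set $x$ and an object $y$ to $x\cup\{y\}$. This theory is sequential and inductive. When we work in one of its models, the words \emph{finite}, \emph{number} and \emph{rational} have their internal meaning.

The \emph{support} of an object is the finite set of atoms from which it is built. Given an enumeration of its support, the object is described by a number and can be definably recovered from these two data. The predicate $D$ stores further relations, the one with tag $i$ being given by $D(\langle i,\bar x\rangle)$.

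\begin{definition}[Orientation]
Let $p$ be a standard prime. A \emph{$p$-orientation} of a class is a $p$-ary relation that holds of exactly one of the $p$ rotations of each non-constant $p$-tuple from the class. For a finite set $\Lambda$ of primes, $\FS_\Lambda$ is $\FS$ together with the statements that the relation with tag $p$ is a $p$-orientation of the atoms, for $p\in\Lambda$.
\end{definition}

A permutation $g$ of order $p$ cannot preserve a $p$-orientation, since it rotates $(x,gx,\dots,g^{p-1}x)$ for any $x$ that it moves.

\begin{lemma}[Lifting Orientations]\label{lift}
For $p\in\Lambda$, the theory $\FS_\Lambda$ defines a $p$-orientation of its whole domain.
\end{lemma}
\begin{proof}
Let $\bar x$ be a non-constant $p$-tuple with support $F$. Let $\nu(\bar x)$ be the least number that describes $\bar x$ and the orientation of $F$ relative to some enumeration of $F$. If two rotations of $\bar x$ had the same value, some orientation-preserving permutation of $F$ would rotate $\bar x$ non-trivially. Its order would be divisible by $p$, so one of its powers would have order $p$. This is impossible. Choose the rotation with the least value.
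\end{proof}

Let $\fS\vDash\FS_\Lambda$. Given a definable class of new atoms and finitely many definable relations, we can form inside $\fS$ the hereditarily finite sets over the old and the new atoms. Let the new predicate $D$ store the given relations, the class of old objects, and the old predicate $D$. We call the result an \emph{enlargement} of $\fS$. It satisfies $\FS$, has the same numbers as $\fS$, and contains $\fS$ as a definable part. Being defined in $\fS$, it also assigns to each of its elements a \emph{code} in $\fS$. The map from elements to codes need not be definable in the enlargement.

\subsection{Forests}

Work in $\fS\vDash\FS_\Lambda$, and let $h\ge3$ be standard. The nodes of a \emph{tree of height $h$} are the non-empty sequences of at most $h$ rationals. The \emph{level} of a node is its length, its \emph{index} is its last entry, and the nodes of level $h$ are the \emph{leaves}. Every node has a \emph{bit}. Nodes of level one have bit $1$. Any other node has bit $0$ exactly if its parent has bit $1$ and its index is a dyadic rational. Thus a node that is not a leaf has bit $1$ if and only if it has a child with bit $0$.

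We use copies $T(z,v)$ of such trees, each with an \emph{anchor} $z$ and a \emph{label} $v\in S$. The \emph{predecessor} of a node is its parent or, at level one, the anchor. A \emph{forest} over $\fS$ consists of the following disjoint trees, for some standard $h^*$.
\begin{itemize}
\item A definable family, possibly empty, of \emph{primary trees}. These have height less than $h^*$ and are anchored at elements of $\fS$.
\item A \emph{naming tree} $T(z,v)$ of height $h^*$ for every $v\in S$ and every $z$ that is an element of $\fS$ or a node of the forest.
\end{itemize}
The recursion in the second clause is carried out in $\fS$. So a node is coded by an element of $\fS$ followed by a finite list of labels and indices, with marks to distinguish the two kinds of tree.

Let $\fF$ be the enlargement of $\fS$ with the nodes as new atoms. Its relations record predecessors, the tree to which each node belongs (by kind, anchor and label), the lexicographic order within each tree, and the bits of the \emph{leaves}. Indices are not recorded.

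We also need orientations. Given a non-constant $p$-tuple of atoms, close it under predecessors, and in each code replace every index by its rank among the siblings that occur in this closure. This gives a non-constant tuple in $\fS$, and we orient the original tuple accordingly, using Lemma~\ref{lift}. Then $\fF\vDash\FS_\Lambda$.

To \emph{prune} a tree is to delete its nodes $(i,j)$ of level two with both $i$ and $j$ dyadic, along with all nodes of the forest above them. For any collection $\cP$ of trees, definable or not, let $\fF_\cP$ be the substructure of $\fF$ consisting of the objects whose support survives when the trees in $\cP$ are pruned.

In $\fF_\cP$, the bits at levels at least two can be defined from the leaves downwards. A tree with a surviving anchor has been pruned if and only if one of its nodes of level one has no child with bit $0$. So being pruned is expressed by a formula that depends only on the height and quantifies only over the nodes of the tree. Formulae with few quantifiers cannot detect it:

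\begin{lemma}[Pruning]\label{prune}
Let $h\le h^*$ and $\cP\subseteq\cP'$, and let all trees in $\cP'\setminus\cP$ have height at least $h$. Then the inclusion $\fF_{\cP'}\subseteq\fF_\cP$ is elementary for formulae of quantifier rank at most $h-3$. This remains true if arbitrary predicates on $S$ are added.
\end{lemma}
\begin{proof}
Call a tree \emph{low} if its height is less than $h$. Low trees are primary. The \emph{depth} of a node is the height of its tree minus its level. Consider finite bijections between sets of nodes closed under predecessors, extended by the identity on $\fS$. Call such a map \emph{$m$-good} if it preserves predecessors, kinds, labels and the order of siblings, is the identity on low trees, and preserves the bits of nodes of depth at most $m$. A good map acts on all objects supported by its domain and preserves atomic formulae.

Let $1\le m\le h-3$. An $m$-good map extends to an $(m-1)$-good map on any larger finite closed set, by the following recursion in $\fS$. Treat the new nodes one at a time, predecessors first. Fix those in low trees. For each other node choose an image with the right predecessor, in the right position among its siblings. If its depth is at least $m$, choose a non-dyadic index, so that the image has bit $1$. If its depth is less than $m$, choose an image with the same bit. This is possible because the image of its parent either has the bit of the parent or has bit $1$, and the children of a node with bit $1$ take both bits densely.

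Outside low trees, the new images of level two have non-dyadic indices, so no pruning deletes them unless it deletes their predecessors. On low trees $\cP$ and $\cP'$ agree. Hence the good maps with domain in $\fF_{\cP'}$ and range in $\fF_\cP$ extend in both directions. Starting from identity maps, we obtain a back-and-forth system of length $h-3$.
\end{proof}

\begin{lemma}[Naming]\label{name}
Let $E\subseteq S^2$ be arbitrary. Suppose a naming tree $T(z,v)$ belongs to $\cP$ exactly if $(z,v)\in E$ or $z$ is a node with code $v$. Then $\fF_\cP$ defines $E$ and the map sending each of its elements to its code. The defining formulae do not depend on $E$ or on which primary trees are pruned.
\end{lemma}
\begin{proof}
The formula that expresses being pruned defines $E$ and the codes of nodes. Given an enumeration of a finite set of atoms, the list of their codes exists in $\fS$ and is determined entry by entry. Every object is described by such an enumeration and a number, and these yield its code.
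\end{proof}

\subsection{Preserving the Core}

Fix the following \emph{data}: a finite set $\Lambda$ of primes, a true $\Pi_1$-sentence $\pi_0$, a finite $A\subseteq\FS_\Lambda+\pi_0$, and a translation $f$ of $\cL$ into itself. Choose an odd prime $q\notin\Lambda$ and put $\Lambda'=\Lambda\cup\{q\}$.

We use two colours for tokens, one colour for each atomic $\cL$-type of an ordered pair, and one colour for selectors. Number the colours $1,\dots,r$. For $1\le c\le r$ let
\[
\pi_c:=\Con(\PA+\pi_{c-1}).
\]
These are true $\Pi_1$-sentences. Let $\Theta$ be the r.e.\ theory of the structures $(\fK,J_1,\dots,J_r)$ such that:
\begin{itemize}
\item $\fK\vDash\FS_{\Lambda'}+\pi_0$, with induction for $\cL$-formulae only;
\item each $J_c$ is a class of numbers forming a model of $\PA^-+\pi_c$;
\item for each $c$, the structure $(\fK,J_1,\dots,J_{c-1})$ interprets no model of $\PA^-+\pi_c$, even with parameters.
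\end{itemize}

\begin{lemma}[Preservation of the Core]\label{pin}
From the data one can compute a sentence $\chi$ and a translation which defines in each $(\fK,\bar J)\vDash\Theta$ an $\cL$-structure $\fM$ with the following properties.
\begin{enumerate}
\item[(i)] $\fM\vDash A+\chi$.
\item[(ii)] $\fM$ contains $\fK$ as a definable part, its \emph{core}, and defines the map sending each of its elements to its code in $\fK$.
\item[(iii)] If $f(\fM)\vDash\chi$, then $\fM$ defines an isomorphism from the core of $f(\fM)$ to its own core.
\end{enumerate}
The formulae in (ii) and (iii) are also computed from the data.
\end{lemma}

\begin{proof}
\emph{The marked points.} Work in $\fK$. Call the elements of $K\times\{1,2\}$ \emph{places}, and let $G$ be the group of finitely supported functions from the places to $\Z/q$. Enlarge $\fK$ to $\fS$ by two kinds of atoms. Over each place $i$ there is a directed $q$-cycle $\{i\}\times\Z/q$ of \emph{tokens}. For each $y\in G$ there is a \emph{selector}, which chooses the tokens $(i,y_i)$. The relations record the places of the tokens, the directed edges, and the choices. The group $G$ acts by addition and fixes $\fK$.

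We give $\fS$ orientations for $p\in\Lambda$ that are invariant under $G$. The $G$-orbit of a tuple of atoms has a canonical code in $\fK$. To obtain it, take the finitely many places at which one of its tokens lies or two of its selectors differ, restrict the selectors to these places, and form the resulting finite orbit. Since $G$ has exponent $q\ne p$, the rotations of a non-constant $p$-tuple lie in distinct orbits. Orient the tuple by applying Lemma~\ref{lift} to the $p$ codes of these orbits. Now $\fS\vDash\FS_\Lambda$, and $G$ acts on $\fS$ by automorphisms.

The \emph{marked points} are the tokens, the pairs of tokens over places $(a_1,1)$ and $(a_2,2)$, and the selectors. Tokens over $(a,j)$ have the $j$-th token colour, a pair has the colour of the atomic type of $(a_1,a_2)$ in $\fK$, and selectors have the remaining colour.

\emph{The structure $\fM$.} We shall choose heights $h_1<\dots<h_r<h_{r+1}=h^*$. Form the forest over $\fS$ with a primary tree $T(x,k)$ of height $h_c$ for each marked point $x$ of colour $c$ and each number $k$. The \emph{fibre} over $x$ is the union of these trees, linearly ordered by $k$ and then lexicographically. We obtain structures
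\[
\fF=\fF_0\supseteq\fF_1\supseteq\dots\supseteq\fF_r\supseteq\fF_{r+1}=\fM
\]
as follows. For $1\le c\le r$, pass from $\fF_{c-1}$ to $\fF_c$ by pruning the primary trees $T(x,k)$ with $x$ of colour $c$ and $k\in J_c$. Thus $\fF_c$ is defined in $(\fK,J_1,\dots,J_c)$. To obtain $\fM$, prune the naming trees as in Lemma~\ref{name}, with $E$ relating each token and each selector to its code in $\fK$. That lemma and its proof give (ii).

By the \emph{basic relations} we mean the core, with its $\cL$-structure, its arithmetic and its $q$-orientation from Lemma~\ref{lift}; the marked points, with their colours and the relations describing them; and the fibres, with their orders, trees, predecessors and leaf bits. Their definitions do not depend on the heights. Let $\chi_0$ say that:
\begin{itemize}
\item the core is $q$-oriented, and the tokens over each place form a directed $q$-cycle;
\item tokens over $(a_1,1)$ and $(a_2,2)$ are the components of a unique marked pair, and the marked points and their colours are as described;
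\item selectors exist, choose one token over each place, and are determined by their choices;
\item each fibre is linearly ordered.
\end{itemize}
Let $\psi_c$ say that, for each marked point $x$ of colour $c$, the numbers $k$ of the core for which $T(x,k)$ is pruned form a model of $\PA^-+\pi_c$. This sentence depends on $h_c$ but on no other height. Put $\chi=\chi_0\wedge\psi_1\wedge\dots\wedge\psi_r$.

Choose $h_1$ so that $h_1-3$ bounds the quantifier ranks of $A$, of $\chi_0$, of the definitions of the basic relations, of the $f$-translations of all these, and of the statement that $f$ defines a structure. Then choose $h_{c+1}>h_c$ so that $h_{c+1}-3$ bounds the rank of the $f$-translation of $\psi_c$. Since $\fF\vDash\FS_\Lambda+\pi_0+\chi_0$, Lemma~\ref{prune} and the choice of the pruned trees give (i).

Now assume $f(\fM)\vDash\chi$, and put $\fN_c=f(\fF_c)$. By Lemma~\ref{prune}, $\fN_0\vDash\chi_0$ and $\fN_c\vDash\psi_c$ for $1\le c\le r$. Moreover, we may identify $\fN_c$ with the set of elements of $\fN_0$ that have a representative in $\fF_c$, and this identification respects the basic relations.

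\emph{Automorphisms.} Every automorphism of $\fF$ acts on $\fN_0$. One of order $q$ fixes the core of $\fN_0$ pointwise, since that core is $q$-oriented. The group $G$ acts on $\fF$ through anchors and labels, leaving indices unchanged. We can also \emph{shift} a tree by adding a rational to all its indices at level one and carrying along everything above. This preserves all bits, so a definable assignment of shifts gives an automorphism of $\fF$.

Let $\tau\in G$, and let $X$ be a finite $\tau$-invariant set of marked points of $\fF$, none of them fixed by $\tau$. Let $V$ be the group of rational-valued functions on $X$ that sum to zero on each $\tau$-orbit. An element $t\in V$ acts by shifting the trees in the fibre over each $x\in X$ by $t(x)$. We claim:
\begin{enumerate}
\item[(a)] $V$ fixes every core element and every marked point of $\fN_0$.
\item[(b)] If $\tau$ fixes a marked point $u$ of $\fN_0$, then $V$ fixes the fibre over $u$ pointwise.
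\item[(c)] For each tuple $s$ from $\fF$ there is $t\in V$ such that $t(s)$ survives any pruning of the fibres over $X$.
\end{enumerate}
The linear map $1-\tau$ is invertible on $V$. So each $t\in V$ has the form $(t'\tau t'^{-1})\,\tau^{-1}$ with $t'\in V$. Both factors have order dividing $q$, so $t$ fixes the core. As $V$ is divisible, it cannot rotate a $q$-cycle. Hence it fixes all tokens, and with them all marked points. This proves (a). In (b), both factors fix $u$. Having finite order, they fix its linearly ordered fibre pointwise.

For (c), let $N>q$ be a prime exceeding the denominators of all indices in the predecessor closure of the support of $s$. On each orbit let $t$ take the value $-(q-1)/N$ once and the value $1/N$ elsewhere. The shifted indices are not dyadic.

Say that a marked point is \emph{involved} in $s$ if its fibre meets the predecessor closure of the support of $s$. Only finitely many are. Some $\tau\in G$ moves all of them, and we can take $X$ to be the union of their orbits. By (a) and (c), every marked point of $\fN_0$ therefore lies in $\fN_r$.

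\emph{Marked points need marked points.} The main step is the following claim.
\begin{enumerate}
\item[$(*)$] For each marked point $u$ of $\fN_0$, of colour $c$, there is a finite set $X_0$ of marked points of $\fF$ of colour $c$ such that every $\tau\in G$ that fixes $u$ fixes a member of $X_0$.
\end{enumerate}
Suppose this fails for $u$. Let $w\in N_{c-1}$ belong to the core or to the fibre over $u$, and let $s$ be a representative of $w$ in $\fF_{c-1}$. Some $\tau\in G$ fixes $u$ and moves all marked points of colour $c$ that are involved in $s$. Let $X$ be the union of their orbits, and take $t$ as in (c). Since $t$ shifts only fibres of colour $c$, the tuple $t(s)$ lies in $\fF_c$. By (a) or (b) it still represents $w$.

Hence $\fN_{c-1}$ and $\fN_c$ have the same core and the same fibre over $u$, with the same basic relations. What $\psi_c$ says about $u$ depends only on these. As $\fN_c\vDash\psi_c$, it follows that $\fN_{c-1}$ defines a model of $\PA^-+\pi_c$ from the parameter $u$. But $\fN_{c-1}$ is interpreted in $(\fK,J_1,\dots,J_{c-1})$. This contradicts $\Theta$ and proves $(*)$.

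\emph{The isomorphism.} Let $b$ be in the core of $\fN_0$, and let $j\in\{1,2\}$. The group $G$ rotates the cycle over $(b,j)$ through a homomorphism $\lambda_{b,j}:G\to\Z/q$. This homomorphism is definable in $\fK$, uniformly in a representative of $b$. By induction in $\fK$, it has the form $g\mapsto\sum_i l_ig_i$.

We claim that exactly one coefficient $l_i$ is non-zero, and that its place has the form $(a,j)$. Otherwise, for every finite set of places of that form, the kernel contains an element that vanishes at none of them. If two coefficients are non-zero, we can adjust the values at those two places while keeping them non-zero, as $q\ge3$. In the remaining cases the characteristic function of the set will do. This contradicts $(*)$ for a token over $(b,j)$. Write $(e_j(b),j)$ for the place of the non-zero coefficient.

Consider a marked pair of $\fN_0$ over $b_1,b_2$. It is fixed by every $\tau$ that vanishes at $(e_1(b_1),1)$ and $(e_2(b_2),2)$. Take $X_0$ as in $(*)$, and choose such a $\tau$ that is non-zero at all other places occurring in $X_0$. It fixes a member of $X_0$, which must lie over $e_1(b_1),e_2(b_2)$. Hence $(b_1,b_2)$ and $(e_1(b_1),e_2(b_2))$ have the same atomic type. So $e_1=e_2$, and this map $e$ embeds the core of $\fN_0$ in $\fK$.

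If $a$ were not in the range of $e$, the unit vector at $(a,1)$ would fix all tokens of $\fN_0$, and so its selectors. It fixes no selector of $\fF$, contrary to $(*)$. Thus $e$ is an isomorphism.

It remains to see that every element $b$ of the core of $\fN_0$ lies in $f(\fM)$. Let $\theta$ shift \emph{all} trees of the forest by $1/N$. For a large enough prime $N$, it moves a given representative of $b$ into $\fM$. Since $\theta$ commutes with $G$, we have $\lambda_{\theta(b),1}=\lambda_{b,1}$. Hence $e(\theta(b))=e(b)$, so $\theta(b)=b$, as required. The map $e$ was defined in $\fK$ by a fixed formula, so by (ii) it is defined in $\fM$ by a fixed formula. This proves (iii).
\end{proof}

\subsection{Building a Core}

We keep the data of the preceding subsection.

\begin{lemma}[Existence of Cores]\label{stretch}
For each finite $\Theta_0\subseteq\Theta$ one can compute a translation which defines in every $\fB\vDash\FS_{\Lambda'}+\pi_r$ a structure $(\fK,\bar J)\vDash\Theta_0$ with $K\subseteq B$. Moreover, one can compute formulae which define in $\fK$, without $\bar J$, a copy of $\fB$ and the map from $K$ to this copy induced by the inclusion $K\subseteq B$.
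\end{lemma}

\begin{proof}
\emph{The numbers.} Let $J_r$ be the numbers of $\fB$. Given $J_c\vDash\PA+\pi_c$, the formalized second incompleteness theorem and the arithmetized completeness theorem define in $J_c$ a model
\[
J_{c-1}\vDash\PA+\pi_{c-1}+\neg\pi_c.
\]
Identify $J_c$ with an initial segment of $J_{c-1}$ by the numeral map. We obtain $J_r\subseteq\dots\subseteq J_0$, and $(J_0,J_1,\dots,J_{c-1})$ is defined in $J_{c-1}$. Since $\neg\pi_c$ is $\Sigma_1$, this structure interprets no model of $\PA^-+\pi_c$, even with parameters.

\emph{The atoms.} Next we define in $\fB$ a model $\fV\vDash\FS_{\Lambda'}$ whose numbers are $J_0$ and whose atoms include those of $\fB$. We use a functorial construction of a homogeneous structure, of the kind studied by \citet{KM}.

Let $F$ be a finite set of atoms of $\fB$. Once $F$ is enumerated, its orientations are described by a number in $J_r$. So $J_0$ defines the structure of hereditarily finite sets over $F$, in its own sense of finiteness, and Lemma~\ref{lift} orients this structure. Within it, define \emph{terms} recursively. Elements of $F$ are terms. If $l$ is a list of $k$ distinct terms and $o$ is a family of $p$-orientations of $\{0,\dots,k\}$, for $p\in\Lambda'$, then $(l,o)$ is a term.

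Orient a non-constant tuple of terms as follows. If it has an entry $t=(l,o)$ such that all entries different from $t$ occur in $l$, use $o$, with $k$ standing for $t$. There is at most one such $t$. Otherwise use Lemma~\ref{lift}. Every one-point extension of a finite oriented set of terms is now realized by a term.

Let $\fV(F)$ consist of the hereditarily finite sets, in the sense of $J_0$, with these terms as atoms and with $D$ storing their orientations. It is defined in $J_0$ with parameters, so it satisfies $\FS_{\Lambda'}$. Up to canonical identification it does not depend on the enumeration of $F$, and $F\subseteq F'$ gives $\fV(F)\subseteq\fV(F')$. Let $\fV$ be the union of these structures.

The union is definable in $\fB$, with carrier a subclass of $B$. Indeed, an element can be represented by the finite set of pairs consisting of an enumeration of the atoms of $\fB$ occurring in it and the least number of $J_0$ that describes it relative to that enumeration. There is also a natural definable injection $\iota:\fB\to\fV$, which preserves membership and sends each atom to the corresponding term.

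Consider the orientation-preserving bijections, finite in the sense of $J_0$, from a set of terms over some $F$ to a set of terms over $\emptyset$. By the extension property and induction in $J_0$, they induce a back-and-forth system between $\fV$ and $\fV(\emptyset)$ that fixes the numbers. Hence
\[
(\fV,J_1,\dots,J_r)\equiv(\fV(\emptyset),J_1,\dots,J_r).
\]
As $\fV(\emptyset)$ is defined in $J_0$, both structures satisfy $\Theta$.

\emph{The core.} Form the forest over $\fV$ with no primary trees, where $h^*-3$ bounds the quantifier ranks in $\Theta_0$. The enlargement $\fF$ is defined in $\fV$, so $(\fF,\bar J)\vDash\Theta$. Using tags, let a single binary relation $E$ on $\fV$ store the range of $\iota$, the images under $\iota$ of the relations of $\fB$, and the restriction of $\iota$ to the carrier of $\fV$. Prune as in Lemma~\ref{name}, and let $\fK$ be the result. It is defined in $\fB$. Lemma~\ref{prune} gives $(\fK,\bar J)\vDash\Theta_0$. By Lemma~\ref{name}, $\fK$ defines the copy $\iota(\fB)$ and the required map, which is the code map followed by $\iota$.
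\end{proof}

\subsection{The Theory}

\begin{lemma}[One Step]\label{step}
From data $(\Lambda,\pi_0,A,f)$ one can compute a finite $A'\subseteq\FS_{\Lambda'}+\pi_r$, translations $P$ and $Q$, and a formula $\varepsilon$, such that the following hold whenever $\fB\vDash A'$ and $\fM=P(\fB)$.
\begin{enumerate}
\item[(i)] $\fM\vDash A$.
\item[(ii)] $Q(\fM)\cong\fB$, and $\varepsilon$ defines an isomorphism $\fM\to P(Q(\fM))$.
\item[(iii)] If $f(\fM)\cong P(\fB')$ for some $\fB'\vDash A'$, then $\fM$ defines an isomorphism $\fM\to f(\fM)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conclusions of Lemma~\ref{pin} are finitely many first-order consequences of $\Theta$. Search for a finite $\Theta_0\subseteq\Theta$ that proves them. Let $P$ apply first Lemma~\ref{stretch}, for this $\Theta_0$, and then Lemma~\ref{pin}. Let $Q$ pass to the core and then to the copy of $\fB$ defined in it. Composing the two definable maps supplied by these lemmata gives $\varepsilon$.

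For $\fB\vDash\FS_{\Lambda'}+\pi_r$ we now have (i) and (ii), with the isomorphism $\fB\to Q(\fM)$ given by $\iota$. We also have $\fM\vDash\chi$ and Lemma~\ref{pin}(iii). These are again finitely many first-order statements about $\fB$, and we search for a finite $A'$ that proves them.

For (iii), put $\fN=f(\fM)$. By hypothesis $\fN\vDash\chi$, and $\varepsilon$ defines an isomorphism $\fN\to P(Q(\fN))$. By Lemma~\ref{pin}(iii), the cores of $\fM$ and $\fN$ are definably isomorphic. Since $Q$ depends only on the core, we obtain definable isomorphisms
\[
\fM\cong P(Q(\fM))\cong P(Q(\fN))\cong\fN.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seq}]
Let $T$ be consistent and r.e. Take a finite $A_0\subseteq\FS+\Con(T)$ that includes empty set and adjunction and proves $\IS+\Con(T)$ for its numbers. Then $A_0$ is sequential, and it interprets $T$ by the interpretation existence lemma \citep{Visser2017}.

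Enumerate all translations of $\cL$ into itself as $f_0,f_1,\dots$. At stage $s$ we have a finite theory $A_s$, contained in $\FS_\Lambda+\pi$ for a known finite $\Lambda$ and a known true $\Pi_1$-sentence $\pi$. We also have translations $P_j,Q_j$ for $j<s$. Composing these as operations on structures, put
\[
P_{<s}=P_0\cdots P_{s-1},\qquad Q_{<s}=Q_{s-1}\cdots Q_0,\qquad g_s=Q_{<s}\,f_s\,P_{<s}.
\]
Apply Lemma~\ref{step} to $(\Lambda,\pi,A_s,g_s)$ to obtain $A_{s+1},P_s,Q_s$ and $\varepsilon_s$.

For a structure $\fM$ write $\fM_s=Q_{<s}(\fM)$. Let $U$ have the following axioms, for all $s$:
\[
\fM_s\vDash A_s,\qquad\varepsilon_s\text{ defines in }\fM_s\text{ an isomorphism }\fM_s\to P_s(\fM_{s+1}).
\]
This theory is r.e.\ and contains $A_0$.

To prove consistency, fix $s$. The standard hereditarily finite sets, with no atoms and with $D$ empty, satisfy $\FS_\Lambda+\pi$ for every $\Lambda$ and every true $\pi$. So they satisfy $A_s$. Apply $P_{s-1},\dots,P_0$ in turn. By Lemma~\ref{step}(i) and (ii), the result satisfies the axioms of $U$ with index less than $s$.

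Finally, let $\fM\vDash U$ and $\fN=f_s(\fM)\vDash U$. The axioms provide definable isomorphisms $\fM\cong P_{<s}(\fM_s)$ and $\fN\cong P_{<s}(\fN_s)$. The first yields a definable isomorphism $\fN_s\cong g_s(\fM_s)$. Both $\fM_s$ and $\fN_s$ are isomorphic to images under $P_s$ of models of $A_{s+1}$. So Lemma~\ref{step}(iii) gives a definable isomorphism $\fM_s\cong\fN_s$. Applying $P_{<s}$, we obtain a definable isomorphism $\fM\cong\fN$.
\end{proof}

An \emph{Orey sentence} for $V$ is a sentence $\varphi$ such that $V$ interprets both $V+\varphi$ and $V+\neg\varphi$. Every consistent r.e.\ extension of $\PA$ in its own language has one \citep{Orey}. Lemma~\ref{hered} gives the opposite behaviour for our theories.

\begin{corollary}
There is a consistent r.e.\ sequential theory $U$ such that no consistent extension of $U$ in its language has an Orey sentence. All of its continuum many completions are rigid, and none of them interprets another.
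\end{corollary}

\section{Conclusion}

For consistent r.e.\ theories, any two of the properties of being sequential, inductive and rigid are compatible, although the three together are not. In both of the rigid cases there is no bound on interpretability strength. For sequential theories this is Theorem~\ref{seq}. For inductive theories, apply Theorem~\ref{ind} to $\PA+\Con(T)$ together with the statement of its own inconsistency.

If rigidity is taken as a criterion of semantic determinacy, then an effective list of axioms can determine the meaning of its terms while leaving many sentences undecided, and the sentences it leaves undecided need not give rise to alternative readings. But the criterion cannot be met by a sound r.e.\ theory that contains $\PA$. Theorem~\ref{ind} shows that, for inductive sequential theories and up to conservative extension, $\Sigma_1$-soundness is the only obstacle.

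Our proofs use the absence of parameters, and they use structures that admit no definable linear order. We have not settled whether either feature is necessary.

\textbf{Open Question.}
\begin{enumerate}
\item Is there a consistent r.e.\ sequential theory that is rigid for interpretations with parameters?
\item Is there a consistent r.e.\ rigid extension of $\PA^-$ in the language of arithmetic?
\end{enumerate}

\begin{thebibliography}{15}

\bibitem[Enayat and {\L}e{\l}yk(2024)]{EL}
Ali Enayat and Mateusz {\L}e{\l}yk.
\newblock Categoricity-like properties in the first order realm.
\newblock \emph{Journal for the Philosophy of Mathematics}, 1:63--98, 2024.

\bibitem[Engler and Zayton(2026)]{EZ}
Mirko Engler and Benjamin Zayton.
\newblock Rigid theories.
\newblock arXiv:2611.16067, 2026.

\bibitem[Feferman(1960)]{Feferman}
Solomon Feferman.
\newblock Arithmetization of metamathematics in a general setting.
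\newblock \emph{Fundamenta Mathematicae}, 49:35--92, 1960.

\bibitem[Feferman and Vaught(1959)]{FV}
Solomon Feferman and Robert Vaught.
\newblock The first order properties of products of algebraic systems.
\newblock \emph{Fundamenta Mathematicae}, 47:57--103, 1959.

\bibitem[H\'ajek and Pudl\'ak(1993)]{HP}
Petr H\'ajek and Pavel Pudl\'ak.
\newblock \emph{Metamathematics of First-Order Arithmetic}.
\newblock Springer, Berlin, 1993.

\bibitem[Jech(1973)]{Jech}
Thomas Jech.
\newblock \emph{The Axiom of Choice}.
\newblock North-Holland, Amsterdam, 1973.

\bibitem[Kraj\'{\i}\v{c}ek(1987)]{Krajicek}
Jan Kraj\'{\i}\v{c}ek.
\newblock A note on proofs of falsehood.
\newblock \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung}, 26:169--176, 1987.

\bibitem[Kubi\'s and Ma\v{s}ulovi\'c(2017)]{KM}
Wies{\l}aw Kubi\'s and Dragan Ma\v{s}ulovi\'c.
\newblock Kat\v{e}tov functors.
\newblock \emph{Applied Categorical Structures}, 25:569--602, 2017.

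\bibitem[Marker(1989)]{Marker}
David Marker.
\newblock Non $\Sigma_n$ axiomatizable almost strongly minimal theories.
\newblock \emph{The Journal of Symbolic Logic}, 54:921--927, 1989.

\bibitem[Orey(1961)]{Orey}
Steven Orey.
\newblock Relative interpretations.
\newblock \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 7:146--153, 1961.

\bibitem[Pakhomov and Zapryagaev(2020)]{PZ}
Fedor Pakhomov and Alexander Zapryagaev.
\newblock Multi-dimensional interpretations of Presburger arithmetic in itself.
\newblock \emph{Journal of Logic and Computation}, 30:1681--1693, 2020.

\bibitem[Paris and Wilkie(1985)]{PW}
Jeff Paris and Alex Wilkie.
\newblock Counting problems in bounded arithmetic.
\newblock In \emph{Methods in Mathematical Logic}, volume 1130 of \emph{Lecture Notes in Mathematics}, pages 317--340. Springer, Berlin, 1985.

\bibitem[Visser(2017)]{Visser2017}
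Albert Visser.
\newblock The interpretation existence lemma.
\newblock In \emph{Feferman on Foundations}, pages 101--144. Springer, Cham, 2017.

\bibitem[Visser(2026)]{Visser2026}
Albert Visser.
\newblock Self-interpretations and Kraj\'{\i}\v{c}ek-theories.
\newblock arXiv:2611.18383, 2026.

\end{thebibliography}
\end{document}
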